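\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\TG}{\mathcal{T}\mathsf{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}

\begin{document}
\title[A short proof of the vanishing theorem]{A short proof of the Lichnerowicz vanishing theorem for groupoid Roe $C^*$-algebras}
\author{Claude}
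\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the vanishing theorem of Tang, Willett and Yao for the index of the Dirac operator in the Roe $C^*$-algebra of a Lie groupoid. It rests on one $L^1$ estimate for the fundamental solution of the Euclidean Dirac operator with a large mass. It uses neither pseudodifferential calculus nor the wave equation, and needs no bounds on derivatives of the curvature.
\end{abstract}

\section{Introduction}

This article concerns the index of the Dirac operator on a Lie groupoid $\G$ whose unit space need not be compact. The motivating examples are the holonomy groupoids of open foliated manifolds. Tang, Willett and Yao \cite{TWY} attach a Roe $C^*$-algebra $C^*_\E(\G)$ to such a groupoid, and use the tangent groupoid $\TG$ to define an analytic index
\[
\Ind_a=ev_{1*}\circ ev_{0*}^{-1}.
\]
Their main theorem \cite[Theorems 1.2 and 5.1]{TWY} extends the vanishing theorems of Lichnerowicz \cite{Li} and Connes \cite{Co86} to this setting.

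Their proof goes through a quantization theorem \cite[Theorem 4.8]{TWY}. That theorem takes a uniform $L^2$ bound for pseudodifferential operators, a covering lemma, a proof that these operators are multipliers of $C^*_\E(\TG)$, and the symbolic calculus. The quantized Dirac symbol must then be compared with the phase of the Dirac operator $D$.

A second route, known for compact unit spaces, represents the index by the graph projection of $D$; see Elliott--Natsume--Nest \cite{ENN}, Moriyoshi--Natsume \cite{MN} and van Erp \cite{vE}. The work then lies in showing that the resolvent belongs to the groupoid $C^*$-algebra. This is done by finite propagation speed and elliptic regularity \cite{Ro,MN,BS}, or by an unbounded pseudodifferential calculus \cite{Va}. For the tangent groupoid, van Erp singles out this membership as the hard step.

We take the second route, and reduce the hard step to a geometric series. Let $S=S^+\oplus S^-$ be the spinor bundle and $\gamma$ its grading. Assumption \ref{ass} below asks that the target fibers be complete, with uniform bounds on curvature and injectivity radius.

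\begin{thm}[Theorem \ref{thm:res}]
Under Assumption \ref{ass}, the operator $(D+\mu\gamma)^{-1}$ belongs to the Roe $C^*$-algebra with coefficients in $S$ for all large $\mu$.
\end{thm}

The proof transplants the Euclidean fundamental solution to normal coordinates. The error is an integrable kernel of norm $O(1/\mu)$, so it can be inverted away inside the Roe algebra. Applying the result to the groupoid $\TG$ itself gives the vanishing theorem in a few lines, with no separate study of the limit at the zero fiber.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let the Lie algebroid of $\G$ be spin of even rank and satisfy Assumption \ref{ass}. Then the Dirac symbol $(S^+,S^-,\sigma)$ is a smooth symbol, and the graph projection on $\TG$ defines a class $\x\in K_0(C^*_\E(\TG))$ with $ev_{0*}\x=[S^+,S^-,\sigma]$. If the scalar curvature is uniformly positive, then
\[
\Ind_a\big([S^+,S^-,\sigma]\big)=ev_{1*}\x=0\quad\text{in }K_0(C^*_\E(\G)).
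\]
\end{thm}

This is \cite[Theorem 5.1]{TWY} under a weaker hypothesis, since \cite{TWY} also bounds every derivative of the curvature. We take only definitions from that paper. Its quantization theorem for general symbols is bypassed, not reproved. Apart from textbook geometry and $K$-theory, we use the Lichnerowicz formula and the essential self-adjointness of $D$ on a complete manifold.

The tools are classical. Freezing coefficients and iterating is Levi's method \cite{Le}. A large spectral parameter is used by Guo, Xie and Yu \cite{GXY} to prove regularity of $D$ over maximal Roe algebras. The formula for the graph projection in terms of $(D+\gamma)^{-1}$ appears in \cite{MN} and \cite[Section 7.2.2]{MP}, and the deduction of vanishing from a spectral gap is standard. The simplification is to run Levi's method directly in $C^*_\E(\TG)$, where only continuity and an integrable majorant have to be checked.

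Section \ref{sec:roe} recalls the definitions. Section \ref{sec:res} treats the symbol and the resolvent of $D$, and Section \ref{sec:psc} proves the vanishing theorem. The Appendix, which the proof does not use, explains why we state Theorem \ref{thm:intro} with an explicit lift $\x$.

\section{Roe algebras and the analytic index}\label{sec:roe}

\subsection{The Roe algebra}\label{sub:roe}

Let $\G\rightrightarrows\G_0$ be a second countable Hausdorff Lie groupoid with connected target fibers $\G^x=t^{-1}(x)$. The product $gh$ is defined when $t(g)=s(h)$. We allow $\G_0$ to have a boundary, provided the fibers have none. Suppose that the Lie algebroid $A=\ker t_*|_{\G_0}$ has even rank $d\geq2$ and carries a Euclidean structure and a spin structure, with spinor bundle $S\to\G_0$.

Right translation identifies $T\G^x$ with $s^*A$. So each $\G^x$ is a Riemannian spin manifold, with spinor bundle $s^*S$ and Dirac operator $D_x$, and right translations preserve all these data. Let $\rho(g)$ be the distance from $g$ to $t(g)$ in $\G^{t(g)}$. Then $\rho(gh^{-1})$ is the distance between $g,h\in\G^x$.

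\begin{assump}\label{ass}
There are $\iota,\kappa>0$ such that every $\G^x$ is complete, has injectivity radius at least $\iota$, and has curvature tensor satisfying $|\Rm(X,Y)Z|\leq\kappa|X||Y||Z|$.
\end{assump}

Let $C_\E(\G)$ be the convolution algebra of bounded continuous functions on $\G$ supported in some set $\{\rho<R\}$. It acts on each $L^2(\G^x)$ by
\begin{equation}\label{eq:rep}
(\pi^x(k)u)(g)=\int_{\G^x}k(gh^{-1})u(h)\,dh,
\end{equation}
where $dh$ is Riemannian measure. The \emph{Roe $C^*$-algebra} $C^*_\E(\G)$ is its completion in the norm $\sup_x\|\pi^x(k)\|$.

Choose smooth isometric embeddings $S^\pm\subset\G_0\times\C^N$, so that $S\subset\G_0\times(\C^N\oplus\C^N)$. Let $e$ be the constant projection onto the second copy of $\C^N$. On $S$ it equals $(1-\gamma)/2$. By a \emph{kernel} we mean a section $k(g)\in\Hom(S_{t(g)},S_{s(g)})$, viewed as a $2N\times2N$ matrix by extension by zero. The kernels in $M_{2N}(C_\E(\G))$ form a $*$-subalgebra, whose closure we denote by
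\[
C^*_\E(\G;S)\subset M_{2N}(C^*_\E(\G)).
\]
Through \eqref{eq:rep}, we identify its elements with families of operators on the spaces $L^2(\G^x,s^*S)$.

\subsection{The analytic index}\label{sub:ind}

The tangent groupoid is the Lie groupoid
\[
\TG=\{0\}\times A\ \cup\ (0,1]\times\G
\]
over $\G_0\times[0,1]$; see \cite[Section II.5]{Co}. A section $X$ of $A$ gives a smooth right-invariant vector field on $\TG$, equal to $\lambda X$ over $\lambda>0$ and to the fiberwise constant field $X$ over $0$. This identifies the Lie algebroid of $\TG$ with $A\times[0,1]$. We pull back to it the Euclidean structure, the spin structure and the embedding of $S$.

The target fiber over $(x,\lambda)$ is then $\G^x$ with its metric multiplied by $\lambda^{-2}$ if $\lambda>0$, and the Euclidean space $A_x$ if $\lambda=0$. In particular, \emph{if $\G$ satisfies Assumption \ref{ass}, then so does $\TG$, with the same constants.} Restriction gives $*$-homomorphisms
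\[
ev_0:C^*_\E(\TG)\to C^*_\E(A),\qquad ev_1:C^*_\E(\TG)\to C^*_\E(\G).
\]

Let $C_e(A^*)$ be the $C^*$-algebra of bounded continuous functions on $A^*$ whose restrictions to the fibers vanish at infinity and are uniformly equicontinuous. For $k\in C_\E(A)$, the fiberwise Fourier transform $\hat k$ lies in $C_e(A^*)$, and $\pi^x(k)$ is the Fourier multiplier with symbol $\hat k|_{A^*_x}$. We may therefore regard $C^*_\E(A)$ as a subalgebra of $C_e(A^*)$. The \emph{analytic index} of a class in $K_0(C_e(A^*))$ is obtained by lifting it through $ev_{0*}$ and applying $ev_{1*}$.

Let $Y$ be the one-point compactification of the spectrum of $C_e(A^*)$.

\begin{defn}[{\cite[Definition 4.1]{TWY}}]\label{def:symbol}
Let $V_1,V_2$ be smooth vector bundles on $\G_0$, and let $\sigma:V_1\to V_2$ and $\tau:V_2\to V_1$ be maps between their pullbacks to $A^*$. These data form a \emph{smooth symbol} if:
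\begin{enumerate}
\item the pullbacks and both maps extend over $Y$, and the extended maps are mutually inverse near the point at infinity;
\item the lifts of $\sigma$ and $\tau$ to $T^*\G^x$ have bounded covariant derivatives of each order, uniformly in $x$.
\end{enumerate}
The class $[V_1,V_2,\sigma]\in K_0(C_e(A^*))=\widetilde K^0(Y)$ is the difference of the extended bundles.
\end{defn}

We read (2) in the usual sense for symbols. The derivatives are the horizontal and vertical ones defined by the Levi-Civita connection of $\G^x$ and, on spinors, by the spin connection.

\section{Symbol and resolvent}\label{sec:res}

\subsection{The Dirac symbol}

Let $c$ denote Clifford multiplication. For $\xi\neq0$ in $A^*$, the map $\nu(\xi)=ic(\xi)/|\xi|$ is an odd self-adjoint involution of $S$. Call a continuous map $\theta:[0,\infty]\to[0,\pi/2]$ an \emph{angle function} if $\theta(0)=0$ and $\theta(\infty)=\pi/2$. Evaluating $\theta$ at $|\xi|$, put
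\[
u_\theta=\cos\theta+\sin\theta\,\nu:S^+\to S,\qquad
F_\theta=\cos^2\theta\,\gamma+\cos\theta\sin\theta\,\nu\in\End(S).
\]
Then $u_\theta$ is an isometry and $u_\theta u_\theta^*=(1-\gamma)/2+F_\theta$, so $e+F_\theta$ is a projection. In every spin frame, $F_\theta$ is the same $C_0$ function on $\R^d$. Hence $F_\theta\in M_{2N}(C_e(A^*))$. Linear interpolation between angle functions shows that $[e+F_\theta]-[e]\in K_0(C_e(A^*))$ is independent of $\theta$.

Fix a smooth angle function $\theta_0$ that vanishes near $0$ and equals $\pi/2$ on $[1,\infty]$. The \emph{Dirac symbol} is $\sigma=\sin\theta_0\,\nu:S^+\to S^-$, with $\tau=\sigma^*$. It is the principal symbol of $D^+$, normalized to order zero and smoothed near the zero section.

\begin{prop}\label{prop:symbol}
The Dirac symbol is a smooth symbol, and $[S^+,S^-,\sigma]=[e+F_\theta]-[e]$ for every angle function $\theta$.
\end{prop}

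\begin{proof}
In every spin frame, $\sigma$ is the same smooth function on $\R^d$, homogeneous of degree zero for $|\xi|\geq1$. Its covariant derivatives therefore vanish as soon as one direction is horizontal, and the vertical ones are bounded. The same holds for $\tau$, which proves (2).

For (1), we first extend $S^-$. Let $n$ act as zero on the first copy of $\C^N$ and as a single nilpotent Jordan block on the second. For a subspace $V$ of the second copy, consider the curve $\ell\mapsto\exp(\ell n)V$ in the Grassmannian. By compactness, its speed is bounded independently of $V$. Its Pl\"ucker coordinates are polynomials, so it converges as $\ell\to\infty$. The limit is $n$-invariant, and there is only one such subspace of each dimension. Put
\[
U(\xi)=\exp\big(\max(|\xi|-2,0)\,n\big),
\]
and let $p_-(x,\xi)$ be the orthogonal projection onto $U(\xi)S^-_x$. We have shown that $p_-$ differs from a constant by a matrix over $C_e(A^*)$. So it defines a bundle on $Y$.

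Write $u=u_{\theta_0}$ and $F=F_{\theta_0}$, and put $p_+=p_-+F$. This equals $uu^*$ for $|\xi|\leq2$ and $p_-$ for $|\xi|\geq1$, so it also defines a bundle on $Y$. The maps $Uu$ and $U$ identify the pullbacks of $S^+$ and $S^-$ with the ranges of $p_+$ and $p_-$. On each of the two regions, they visibly carry $\sigma$ to $p_-p_+$ and $\tau$ to $p_+p_-$. These maps extend over $Y$ and are mutually inverse off the closure of $\{|\xi|\leq1\}$. That closure misses infinity, because some function in $C_e(A^*)$ equals $1$ on it. This proves (1), and shows that $[S^+,S^-,\sigma]=[p_-+F]-[p_-]$.

Finally, rotate the two copies of $S$ in $\C^{2N}\oplus\C^{2N}$ into each other, through an angle that depends continuously on $|\xi|$ and equals $\pi/2$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. This unitary conjugates $(p_-+F)\oplus e$ to $p_-\oplus(e+F)$. Thus $[p_-+F]-[p_-]=[e+F]-[e]$.
\end{proof}

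\subsection{The resolvent}

Assumption \ref{ass} is in force. Fix $0<\eta<\min(\iota,1)$ with $\kappa\eta^2\leq1/2$. The letter $C$ denotes constants depending only on $d$, $\kappa$ and $\eta$.

The fiberwise exponential map $\exp:A\to\G$ is smooth, and so is parallel transport along its rays. It maps $\{|v|<\iota\}$ diffeomorphically onto an open subset of $\G$, with $\rho(\exp v)=|v|$. The image of $\{|v|\leq\eta\}$ is closed, since this ball bundle is proper over $\G_0$ and $\G$ is Hausdorff.

Near $x\in\G^x$ we use normal coordinates $v\in A_x\cong\R^d$, and trivialize the tangent and spinor bundles by radial parallel transport. Let $D_0=\sum_jc_j\partial_j$ be the Euclidean Dirac operator.

\begin{lem}\label{lem:normal}
For $|v|\leq\eta$, the volume density is at most $C$, and it equals $1$ at the origin. Moreover
\[
D_x=D_0+\sum_ja_j(v)\partial_j+b(v),\qquad |a_j(v)|\leq C|v|,\quad|b(v)|\leq C,
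\]
with smooth matrices $a_j$ and $b$.
\end{lem}

\begin{proof}
Let $\Phi(v)$ be the differential of $\exp$ at $v$, written in the parallel frame. The Jacobi field $J(\ell)=\ell\,\Phi(\ell v)w$, for $0\leq\ell\leq1$, satisfies $J(0)=0$, $J'(0)=w$ and $|J''|\leq\kappa|v|^2|J|$. Hence
\[
|J(\ell)-\ell w|\leq\tfrac12\kappa|v|^2\max|J|.
\]
This gives first $\max|J|\leq2|w|$, and then $\|\Phi(v)-1\|\leq\kappa|v|^2\leq1/2$. The volume density is $\det\Phi$, and the parallel frame consists of the fields $\Phi^{-1}\partial_j$.

The connection form $\omega$ of this frame vanishes on the radial vector field. Cartan's formula therefore gives $\omega_v(w)=\int_0^1\Rm(v,J(\ell))\,d\ell$, which has norm at most $2\kappa|v||w|$. The spin connection form is the image of $\omega$ under the spin representation. Now substitute into $D_x=\sum_jc_j\nabla_{\Phi^{-1}\partial_j}$.
\end{proof}

For a function $m\geq0$ on $(0,\infty)$, write $\|m\|_1=\int_{\R^d}m(|v|)\,dv$.

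\begin{lem}\label{lem:schur}
Let $k$ be a continuous kernel on $\G\setminus\G_0$ that vanishes where $\rho\geq\eta$. Suppose $|k|\leq m\circ\rho$, with $m$ continuous and $\|m\|_1<\infty$. Then \eqref{eq:rep} defines an element of $C^*_\E(\G;S)$ of norm at most $C\|m\|_1$.
\end{lem}

\begin{proof}
The function $|k(gh^{-1})|$ is bounded by $m$ of the distance between $g$ and $h$, and vanishes when that distance is at least $\eta$. By Lemma \ref{lem:normal} and right invariance, its integral in either variable is at most $C\|m\|_1$. The Schur test gives the norm bound.

Now multiply $k$ by a continuous function of $\rho$ with values in $[0,1]$, equal to $0$ for $\rho\leq\varepsilon$ and to $1$ for $\rho\geq2\varepsilon$. The result is bounded and continuous on $\G$, so it lies in $M_{2N}(C_\E(\G))$. By the same test, it differs from $k$ in norm by at most $C\int_{|v|\leq2\varepsilon}m(|v|)\,dv$, which tends to $0$ with $\varepsilon$.
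\end{proof}

On a complete spin manifold, the Dirac operator is essentially self-adjoint on compactly supported smooth spinors \cite[Theorem II.5.7]{LM}. We write $D_x$ also for its closure. Since $\gamma$ anticommutes with $D_x$,
\begin{equation}\label{eq:pyth}
\|(D_x+\mu\gamma)u\|^2=\|D_xu\|^2+\mu^2\|u\|^2.
\end{equation}
So the self-adjoint operator $D_x+\mu\gamma$ is invertible for $\mu>0$.

\begin{thm}\label{thm:res}
For all large $\mu$, the family $T=\{(D_x+\mu\gamma)^{-1}\}_{x\in\G_0}$ belongs to $C^*_\E(\G;S)$.
\end{thm}

\begin{proof}
We begin on $\R^d$. Let $H_\ell(v)=(4\pi\ell)^{-d/2}e^{-|v|^2/4\ell}$, and put
\[
G=\int_0^\infty e^{-\ell}H_\ell\,d\ell,\qquad K=(D_0+\gamma)G.
\]
Then $G$ is radial and smooth away from the origin, and $(D_0+\gamma)K=(D_0^2+1)G=\delta_0$.

By scaling, the $L^1$ norm of $|v|^j\nabla^kH_\ell$ is a constant times $\ell^{(j-k)/2}$. So the integral for $|v|^j\nabla^kG$ converges absolutely in $L^1$ whenever $k\leq j+1$. It follows that the distributions $K$ and $v_i\partial_jK$ are $L^1$ functions, and that
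\[
|K(v)|+|v|\,|\nabla K(v)|\leq m(|v|)
\]
for a continuous $m$ with $\|m\|_1<\infty$. Put $K_\mu(v)=\mu^{d-1}K(\mu v)$ and $m_\mu(\ell)=\mu^{d-1}m(\mu\ell)$. Then
\begin{equation}\label{eq:scale}
(D_0+\mu\gamma)K_\mu=\delta_0,\qquad |K_\mu|+|v|\,|\nabla K_\mu|\leq m_\mu(|v|),\qquad\|m_\mu\|_1=\|m\|_1/\mu.
\end{equation}

Since $K=c(\nabla G)+G\gamma$, the function $K_\mu$ is defined on each $A_x$, with values in $\End(S_x)$, independently of a spin frame. Fix a smooth cutoff $\chi(|v|)$ that equals $1$ near $0$ and vanishes for $|v|\geq\eta/2$. In the radial trivialization, define a kernel by
\[
q(\exp v)=\chi(|v|)K_\mu(v)\qquad(|v|\leq\eta),
\]
and extend it by zero. It is smooth on $\G\setminus\G_0$. By Lemma \ref{lem:normal}, as distributions on $\G^x$,
\begin{equation}\label{eq:param}
(D_x+\mu\gamma)q=\delta_x+r,\qquad r=c(\nabla\chi)K_\mu+\chi\Big(\sum_ja_j\partial_jK_\mu+bK_\mu\Big).
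\end{equation}
Here $r$ has no singular part at $x$, because the $a_j$ are smooth and vanish at the origin. On $\G\setminus\G_0$, the kernel $r$ is obtained from $q$ by a differential operator with smooth coefficients, so it is smooth there.

By \eqref{eq:scale} and Lemma \ref{lem:normal}, both $|q|$ and $|r|$ are at most $Cm_\mu\circ\rho$. Lemma \ref{lem:schur} now gives
\[
q,r\in C^*_\E(\G;S),\qquad\|r\|\leq C/\mu.
\]

For $h\in\G^x$, right translation of \eqref{eq:param} shows that $D_x+\mu\gamma$, acting in $g$, sends $q(gh^{-1})$ to $\delta_h(g)+r(gh^{-1})$. By Fubini's theorem,
\[
\langle\pi^x(q)u,(D_x+\mu\gamma)\varphi\rangle=\langle u+\pi^x(r)u,\varphi\rangle
\]
for all $u\in L^2$ and $\varphi\in C_c^\infty$. Such $\varphi$ form a core for $D_x+\mu\gamma$, so $q=T(1+r)$. Once $\|r\|<1$, we conclude that
\[
T=q-qr+qr^2-\cdots\in C^*_\E(\G;S).\qedhere
\]
\end{proof}

\section{Positive scalar curvature}\label{sec:psc}

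\begin{thm}\label{thm:main}
Let the Lie algebroid of $\G$ be spin of even rank and satisfy Assumption \ref{ass}. Then $(S^+,S^-,\sigma)$ is a smooth symbol, and there is a class $\x\in K_0(C^*_\E(\TG))$ with $ev_{0*}\x=[S^+,S^-,\sigma]$. If the fibers $\G^x$ have $\scal\geq\epsilon$ for some $\epsilon>0$, then
\[
\Ind_a\big([S^+,S^-,\sigma]\big)=ev_{1*}\x=0.
\]
\end{thm}

\begin{proof}
The first assertion is part of Proposition \ref{prop:symbol}. Apply Theorem \ref{thm:res} to $\TG$, and fix one large $\mu$. This gives a self-adjoint element $T=(D+\mu\gamma)^{-1}$ of $C^*_\E(\TG;S)$, where $D$ is now the Dirac operator of $\TG$.

Multiplying $\gamma(D+\mu\gamma)+(D+\mu\gamma)\gamma=2\mu$ by $T$ on both sides gives $T\gamma+\gamma T=2\mu T^2$. Equivalently, $eT+Te=T-\mu T^2$. Hence $e+\mu T$ is a projection; on spinors it is the projection onto the graph of $\mu^{-1}D^+$. Set
\[
\x=[e+\mu T]-[e]\in K_0(C^*_\E(\TG)).
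\]

Over $\lambda=0$, the operator $D$ is the Euclidean Dirac operator of $A_x$. The Fourier transform gives
\[
ev_0(\mu T)=\mu\big(ic(\xi)+\mu\gamma\big)^{-1}=\frac{\mu^2\gamma+\mu\,ic(\xi)}{\mu^2+|\xi|^2}=F_\theta,\qquad\theta=\arctan(|\xi|/\mu).
\]
So $ev_{0*}\x=[S^+,S^-,\sigma]$ by Proposition \ref{prop:symbol}.

Over $\lambda=1$, the Lichnerowicz formula $D_x^2=\nabla^*\nabla+\scal/4$ \cite[Theorem II.8.8]{LM} gives $\|D_xu\|^2\geq\frac\epsilon4\|u\|^2$. By \eqref{eq:pyth},
\[
\|ev_1(\mu T)\|\leq\frac{\mu}{\sqrt{\mu^2+\epsilon/4}}<1.
\]
Two projections at distance less than $1$ in a unital $C^*$-algebra are unitarily equivalent. Therefore $ev_{1*}\x=0$.
\end{proof}

We recover the application to foliations, \cite[Corollary 5.2]{TWY}.

\begin{cor}
Let $\mathcal F$ be a spin foliation of even rank on a closed manifold, with positive leafwise scalar curvature. Lift $\mathcal F$ either to the universal cover or to Connes' bundle of transverse metrics \cite{Co86}. If the holonomy groupoid $\G$ of the lift is Hausdorff, then the analytic index of its Dirac symbol vanishes in $K_0(C^*_\E(\G))$.
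\end{cor}

\begin{proof}
By compactness, the leaves of $\mathcal F$ are complete, with uniformly bounded curvature and with uniform positive lower bounds on injectivity radius and scalar curvature. Each $\G^x$ is a Riemannian covering of such a leaf, and inherits these properties. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Appendix}

The notation $ev_{0*}^{-1}$ rests on \cite[Corollary 3.18]{TWY}, which asserts that $ev_{0*}:K_0(C^*_\E(\TG))\to K_0(C^*_\E(A))$ is bijective. We have not used this assertion. Granting it, Theorem \ref{thm:main} contains \cite[Theorem 5.1]{TWY} exactly as stated.

For noncompact $\G_0$, however, elements of $C_\E(\TG)$ need not be norm continuous in $\lambda$, and the assertion can fail, as the example below shows. In that situation $\Ind_a$ has to be read as the value of $ev_{1*}$ on a specified lift. This is also how it is computed in \cite[Corollary 4.9]{TWY}. Theorem \ref{thm:main} shows that the Dirac symbol always has a lift, whose value at $\lambda=1$ is the usual graph projection index class of $D^+$, and that this class vanishes under uniformly positive scalar curvature. We make no claim about other lifts when $ev_{0*}$ has a kernel.

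\begin{ex}
Let $\G$ be the disjoint union, over $j\in\N$, of copies of the pair groupoid of the round two-sphere. We show that $ev_{0*}$ is not surjective.

Let $p:\G_0\to M_2(\C)$ be a continuous projection whose range has degree $j$ on the $j$-th sphere. With $T$ as in the proof of Theorem \ref{thm:main}, consider
\[
[e\otimes1+ev_0(\mu T)\otimes p]-[e\otimes1]\in K_0(C^*_\E(A)).
\]
On the $j$-th sphere, this is the symbol class of a twisted Dirac operator of index $\pm j$. Suppose the class had a lift $\mathbf y$. On a closed manifold, $ev_{1*}ev_{0*}^{-1}$ is the Fredholm index \cite[Section II.5]{Co}. So the $j$-th component of $ev_{1*}\mathbf y$ would be $\pm j$.

Write $ev_{1*}\mathbf y=[P]-[P']$, where $f=P-P'$ is a matrix over $C^*_\E(\G)$. Then $f$ is a sequence of compact operators $f_j$, and the $j$-th component is $\dim\ker(f_j-1)-\dim\ker(f_j+1)$. Choose a matrix $f'$ over $C_\E(\G)$ with $\|f-f'\|<1/2$. Its entries are bounded functions, so the Hilbert--Schmidt norms of the $f'_j$ have a common bound $M$. On $\ker(f_j\mp1)$ we have $\|f'_ju\|\geq\|u\|/2$. Both kernels thus have dimension at most $4M^2$ for every $j$, a contradiction.
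\end{ex}

\end{document}
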